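\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dk}{\mathcal{D}^{\operatorname{ext}}_{\infty,k}(\lambda)}

\title{A short proof of Bohr's theorem of order $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k\geq 0$ and let $\sum a_n e^{-\lambda_n s}$ be a somewhere Riesz summable Dirichlet series whose sum continues holomorphically to the right half-plane and is $O((1+|s|)^k)$ there. Debrouwere and Tranoy proved that the series is Riesz summable of order $k$ on that half-plane if the frequency $\lambda$ satisfies their condition (SNC). We give a short proof that treats all real orders at once. It writes the Riesz kernel as a superposition of dilates of one bump function and discards the dilates that meet no $\lambda_n$. The proof needs only Bayart's weaker condition (NC), and so it also answers a question of Debrouwere and Tranoy.
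\end{abstract}

\maketitle

\section{Introduction}

A \emph{frequency} is a strictly increasing, unbounded sequence $\lambda=(\lambda_n)_{n\in\N}$ in $[0,\infty)$, and a \emph{$\lambda$-Dirichlet series} is a formal sum $D=\sum_{n=1}^\infty a_ne^{-\lambda_ns}$ with complex coefficients. The choices $(\log n)$ and $(n)$ give ordinary Dirichlet series and power series in $e^{-s}$. For real $\theta$, let $\C_\theta$ be the half-plane $\operatorname{Re}s>\theta$.

This note concerns the extent to which the growth of the function generated by $D$ controls the summability of $D$. The model result is due to Bohr \cite{Bohr}. Suppose that $D$ converges somewhere and that its sum continues to a bounded holomorphic function on $\C_0$. Bohr proved that $D$ converges uniformly on each $\C_\varepsilon$, $\varepsilon>0$, provided that
\begin{equation}\tag{BC}
\exists l,C>0\ \forall n\in\N:\quad \lambda_{n+1}-\lambda_n\geq Ce^{-l\lambda_n}.
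\end{equation}
Landau \cite{Landau} relaxed the hypothesis to
\begin{equation}\tag{LC}
\forall\delta>0\ \exists C>0\ \forall n\in\N:\quad \lambda_{n+1}-\lambda_n\geq Ce^{-e^{\delta\lambda_n}},
\end{equation}
and Neder \cite{Neder} showed that the conclusion fails for some frequencies. Bayart \cite{bayart} used the Saksman vertical convolution formula, which goes back to \cite{BQS}, to obtain the conclusion under the still weaker condition
\begin{equation}\tag{NC}
\forall\delta>0\ \exists C>0\ \forall n\in\N\ \exists m>n:\quad
\log\left(\frac{\lambda_m+\lambda_n}{\lambda_m-\lambda_n}\right)+(m-n)\leq Ce^{\delta\lambda_n}.
\end{equation}

For functions of polynomial growth, convergence is replaced by Riesz summability. For $k\geq0$, the \emph{$(\lambda,k)$-Riesz means} of $D$ are
\[
R^{\lambda,k}_x(D)(s)=\sum_{\lambda_n<x}a_n\left(1-\frac{\lambda_n}{x}\right)^ke^{-\lambda_ns},\qquad x>0.
\]
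If they have a limit as $x\to\infty$, we call $D$ \emph{$(\lambda,k)$-summable} at $s$, with that limit as its sum. Summing over $\lambda_n\leq x$ gives the same notion: the extra term vanishes if $k>0$, and both versions mean ordinary convergence if $k=0$. We write $D\in\Dk$ if, for some $l\geq0$ and $\theta>0$, the series $D$ is $(\lambda,l)$-summable on $\C_\theta$ and its sum extends to a holomorphic function $f_D$ on $\C_0$ with
\[
\|D\|_k:=\sup_{s\in\C_0}\frac{|f_D(s)|}{(1+|s|)^k}<\infty.
\]
The frequency $\lambda$ satisfies \emph{Bohr's theorem of order $k$} if every $D\in\Dk$ is $(\lambda,k)$-summable on $\C_0$.

Summability of any order larger than $k$ requires no hypothesis on $\lambda$ \cite[Theorem 41]{hardy}. Defant and Schoolmann reached the order $k$ itself, first under (BC) \cite[Theorem 3.26]{finorder} and then under (LC) \cite[Theorem 3.8]{bohrpoly}. Debrouwere and Tranoy \cite[Theorem 6.3]{DT} did so under a condition (SNC), recalled in Subsection \ref{sub-statement}, that lies strictly between (LC) and (NC). They left open whether (NC) suffices \cite[Remark 6.4]{DT}. Our purpose is to give a short proof of their theorem. The same proof shows that (NC) does suffice.

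The argument in \cite{DT} follows Bayart in extending the Riesz kernel smoothly beyond the cut-off $x$. For integral orders, the extension is built from $B$-splines and a mollifier with vanishing moments, and the unwanted terms are controlled by coefficient bounds. Non-integral orders are reduced to integral ones by a technique of Hardy and Riesz, and the frequency has to be enlarged to fill its long gaps.

None of these steps is needed here. We stay to the left of $x$ and split the kernel into smooth bumps, one for each scale $h$, supported where the distance to $x$ is between $h$ and $2h$. The convolution formula bounds the contributions of all the bumps by the same quantity. A bump that meets no $\lambda_n$ contributes nothing, so it only remains to measure the set of occupied scales, and (NC) does this directly.

Splitting a Riesz kernel according to the distance from its singularity is a standard device for Bochner--Riesz multipliers; see for instance \cite{Cordoba}. The convolution formula for $\Dk$ is due to Debrouwere and Tranoy, who also test it on a narrow bump in order to bound a single coefficient \cite[Theorem 5.1]{DT}. What we add is to let a bump cover any number of the $\lambda_n$ and to count only the occupied scales.

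Section \ref{sec-prelim} states the classical facts that we quote. Section \ref{sec-saksman} proves the convolution formula for smooth test functions. Section \ref{sec-max} derives from it a maximal inequality for arbitrary frequencies, and Section \ref{sec-bohr} deduces the main result.

\section{Preliminaries}\label{sec-prelim}

We quote two propositions from the monograph of Hardy and Riesz \cite{hardy}; complete proofs are given in \cite{finorder}. Both hold for every frequency. From now on, $D=\sum_{n=1}^\infty a_ne^{-\lambda_ns}$ and
\[
S^{\lambda,k}_x(D)(s)=x^kR^{\lambda,k}_x(D)(s)=\sum_{\lambda_n<x}a_n(x-\lambda_n)^ke^{-\lambda_ns}.
\]

\begin{proposition}[{\cite[Theorems 16, 23 and 24]{hardy}, \cite[Theorems 2.7 and 2.9]{finorder}}]\label{laplace}
Let $D$ be $(\lambda,l)$-summable on $\C_\theta$ with sum $f$. Then $D$ is summable to $f$ on $\C_\theta$ of every order larger than $l$, and
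\begin{equation}\label{eq-laplace}
f(s+w)=\frac{w^{l+1}}{\Gamma(l+1)}\int_0^\infty S^{\lambda,l}_y(D)(s)\,e^{-wy}\dd y,\qquad s\in\C_\theta,\ w\in\C_0.
\end{equation}
\end{proposition}

The integral converges absolutely, because summability at $s$ gives $S^{\lambda,l}_y(D)(s)=O(1+y^l)$. The second proposition is a special case of the Bohr--Cahen formula.

\begin{proposition}[{\cite[Theorem 31]{hardy}, \cite[Theorem 2.16]{finorder}}]\label{cahen}
Let $k\geq0$. If $R^{\lambda,k}_x(D)(0)=O(e^{\delta x})$ as $x\to\infty$ for every $\delta>0$, then $D$ is $(\lambda,k)$-summable on $\C_0$.
\end{proposition}

\section{The Saksman vertical convolution formula}\label{sec-saksman}

The next identity is the smooth case of \cite[Proposition 3.1]{DT}; for $k=0$, see \cite[Theorem 2.4]{bayart}. We include a proof, along the lines of \cite{DT}. Write $\widehat\varphi(t)=\int_\R\varphi(y)e^{-ity}\dd y$.

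\begin{proposition}\label{saksman}
Let $k\geq0$, $D\in\Dk$, and $\varphi\in C_c^\infty(\R)$. Then
\begin{equation}\label{eq-saksman}
\sum_{n=1}^\infty a_n\varphi(\lambda_n)e^{-\lambda_ns}=\frac1{2\pi}\int_\R f_D(s+it)\widehat\varphi(-t)\dd t,\qquad s\in\C_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $D$ be $(\lambda,l)$-summable on $\C_\theta$, $\theta>0$. By Proposition \ref{laplace}, we can take $l$ to be an integer. Fourier inversion gives
\[
\psi(y):=e^{-y}\varphi(y)=\frac1{2\pi}\int_\R e^{-(1+it)y}\widehat\varphi(-t)\dd t,
\]
and this may be differentiated under the integral sign. For $s\in\C_\theta$, we insert \eqref{eq-laplace} with $w=1+it$ and use Fubini's theorem to obtain
\begin{align*}
\frac1{2\pi}\int_\R f_D(s+1+it)\widehat\varphi(-t)\dd t
&=\frac{(-1)^{l+1}}{l!}\int_0^\infty S^{\lambda,l}_y(D)(s)\,\psi^{(l+1)}(y)\dd y\\
&=\sum_{n=1}^\infty a_ne^{-\lambda_ns}\psi(\lambda_n).
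\end{align*}
The last step is termwise integration by parts, and it involves only finitely many $n$. This is \eqref{eq-saksman} at the point $s+1$. Both sides of \eqref{eq-saksman} are holomorphic on $\C_0$, since the sum is finite and $\widehat\varphi$ decreases rapidly. Hence they agree on $\C_0$.
\end{proof}

\section{A maximal inequality for Riesz means}\label{sec-max}

For $x\geq1$, define the set of \emph{occupied scales} and its logarithmic measure by
\[
E_x=\bigcup_{\lambda_n<x}\left(\frac{x-\lambda_n}{2},\,x-\lambda_n\right)\subseteq(0,x),
\qquad
\omega_\lambda(x)=\int_{E_x}\frac{\mathrm{d}h}{h}.
\]
Thus $h\in E_x$ exactly when $h<x-\lambda_n<2h$ for some $n$.

\begin{theorem}\label{maximal}
For each $k\geq0$ there is $C_k>0$ such that, for every frequency $\lambda$ and every $D\in\Dk$,
\[
|R^{\lambda,k}_x(D)(s)|\leq C_k\,\omega_\lambda(x)\,\|D\|_k\,(1+|s|)^k,\qquad x\geq1,\ s\in\C_0.
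\]
\end{theorem}

\begin{proof}
Fix $g\in C_c^\infty(\R)$ with support in $(1,2)$, normalized so that $\int_0^\infty v^{k-1}g(1/v)\dd v=1$. The substitution $h=uv$ shows that
\[
\int_0^\infty h^kg\left(\frac uh\right)\frac{\mathrm{d}h}{h}=u^k,\qquad u>0,
\]
while the integrand vanishes if $u\leq0$. Taking $u=x-\lambda_n$ and summing over $n$, we get
\begin{equation}\label{eq-decomposition}
x^kR^{\lambda,k}_x(D)(s)=\int_0^\infty B_h(s)\frac{\mathrm{d}h}{h},
\qquad
B_h(s)=h^k\sum_{n=1}^\infty a_n\,g\left(\frac{x-\lambda_n}{h}\right)e^{-\lambda_ns}.
\end{equation}

If $h\notin E_x$, every term of $B_h$ is zero. If $h\in E_x$, we apply Proposition \ref{saksman} to $\varphi(y)=g((x-y)/h)$, for which $|\widehat\varphi(-t)|=h|\widehat g(ht)|$. Since $1+|s+it|\leq(1+|s|)(1+|t|)$,
\begin{align*}
|B_h(s)|&\leq\frac{\|D\|_k(1+|s|)^k}{2\pi}\int_\R h^k(1+|t|)^k\,h|\widehat g(ht)|\dd t\\
&=\frac{\|D\|_k(1+|s|)^k}{2\pi}\int_\R(h+|t|)^k|\widehat g(t)|\dd t.
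\end{align*}
As $h<x$ and $x\geq1$, we have $h+|t|\leq x(1+|t|)$. Therefore
\[
|B_h(s)|\leq C_kx^k\|D\|_k(1+|s|)^k,\qquad\text{where } C_k=\frac1{2\pi}\int_\R(1+|t|)^k|\widehat g(t)|\dd t.
\]
Inserting this bound into \eqref{eq-decomposition} for $h\in E_x$ completes the proof.
\end{proof}

\section{Bohr's theorem of order $k$}\label{sec-bohr}

\subsection{The condition (SNC) and the main result}\label{sub-statement}
For $j\geq2$, put $\varepsilon_j=\min\{1,\lambda_j-\lambda_{j-1},\lambda_{j+1}-\lambda_j\}$. The condition (SNC) of \cite{DT} reads
\[
\forall\delta>0\ \exists C>0\ \forall n\in\N\ \exists m>n:\quad
\log\left(\frac{\lambda_m}{\lambda_m-\lambda_n}\right)+\sum_{j=n+1}^{m-1}\frac{\lambda_j-\lambda_n}{\varepsilon_j}\leq Ce^{\delta\lambda_n}.
\]
Each of the $m-n-1$ summands is at least $1$, and $\lambda_m+\lambda_n\leq2\lambda_m$. So (SNC) implies (NC), with $C+2$ in place of $C$. The following result therefore contains \cite[Theorem 6.3]{DT}.

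\begin{theorem}\label{main}
A frequency that satisfies \textup{(NC)}, and in particular one that satisfies \textup{(SNC)}, satisfies Bohr's theorem of order $k$ for every $k\geq0$.
\end{theorem}

\subsection{Proof of Theorem \ref{main}}
It remains to measure the set of occupied scales.

\begin{lemma}\label{count}
If $\lambda$ satisfies \textup{(NC)}, then $\omega_\lambda(x)=O(e^{\delta x})$ for every $\delta>0$.
\end{lemma}

\begin{proof}
Let $C$ correspond to $\delta$ in (NC). For $x\geq1$, put $A=Ce^{\delta x}$ and $r=xe^{-A}$.

We claim that $(x-r,x)$ contains at most $A$ terms of $\lambda$. If it contains any, let $\lambda_n$ be the first, and take $m>n$ as in (NC). Both terms on the left of (NC) are non-negative, so $m-n\leq A$ and $\lambda_m-\lambda_n\geq e^{-A}\lambda_m$. The latter gives
\[
(1-e^{-A})\lambda_m\geq\lambda_n>x-r=(1-e^{-A})x.
\]
Hence $\lambda_m>x$, and only $\lambda_n,\dots,\lambda_{m-1}$ can lie in $(x-r,x)$. This proves the claim.

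Each term of $\lambda$ in $(x-r,x)$ contributes to $E_x$ an interval of logarithmic measure $\log2$. The intervals contributed by the terms in $[0,x-r]$ all lie in $(r/2,x)$. Thus
\[
\omega_\lambda(x)\leq A\log2+\log\frac{2x}{r}=A\log 2+A+\log2=O(e^{\delta x}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D\in\Dk$. Letting $s\to0$ in Theorem \ref{maximal} and using Lemma \ref{count}, we find that
\[
|R^{\lambda,k}_x(D)(0)|\leq C_k\,\omega_\lambda(x)\,\|D\|_k=O(e^{\delta x})
\]
for every $\delta>0$. By Proposition \ref{cahen}, $D$ is $(\lambda,k)$-summable on $\C_0$.
\end{proof}

\begin{remark}
The hypothesis on $\lambda$ was used only through Lemma \ref{count}. Hence Bohr's theorem of order $k$ holds for all $k\geq0$ whenever $\omega_\lambda(x)=O(e^{\delta x})$ for every $\delta>0$.
\end{remark}

\end{document}
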